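\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Maximal dissipation in the Hunter-Saxton equation via an energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cie\'slak and Jamr\'oz proved in \cite{CJ} that the dissipative solution of the Hunter-Saxton equation has, at every time, the least energy among all weak solutions with the same finite energy data, and that this property characterizes it. Their proof rests on a detailed study of colliding and branching characteristics. In this note we give a short proof which replaces that study by the chain rule for difference quotients. It yields an identity: at time $t>0$ the energy of any weak solution $u$ exceeds that of the dissipative solution by exactly the energy contained in the set $\{u_x\ge 2/t\}$.
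\end{abstract}

\section{Introduction}\label{s1}

The Hunter-Saxton equation \cite{HS} is an asymptotic model for orientation waves in a nematic liquid crystal. We study its Cauchy problem in the form
\begin{equation}\label{hs}
\partial_tu+\partial_x\Big[\frac12u^2\Big]=\frac12\int_{-\infty}^xw^2(y,t)\,dy,\qquad w=\partial_xu,\qquad u(\cdot,0)=u_0,
\end{equation}
for $x\in\R$, $t\ge0$. We write $w_0=u_0'$ and denote the energy of $u$ by
\[
E^u(t):=\frac12\int_\R w^2(x,t)\,dx .
\]
Negative slopes blow up in finite time, and the continuation past the blowup is not unique. The standard example, with $z_\pm:=\max\{\pm z,0\}$, is
\begin{equation}\label{ex}
u(x,t)=\frac{2}{t-1}\min\{x_+,\,k(t)(t-1)^2\}\quad (t\ne1),\qquad u(x,1)=0,
\end{equation}
where $k(t)=1$ for $t<1$ and $k(t)=k_0$ for $t>1$. Each constant $k_0\ge0$ gives a solution with the same data, whose energy for $t>1$ is $2k_0$. We use the same notions of solution as \cite{Da11,CJ}.

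\begin{defi}\label{weak}
A weak solution is a continuous function $u:\R\times[0,\infty)\to\R$ with $u(\cdot,0)=u_0$ which satisfies \eqref{hs} in the sense of distributions and has the following regularity: every $u(\cdot,t)$ is locally absolutely continuous, $w\in L^\infty([0,\infty);L^2(\R))$, $w_0\in L^2(\R)$, and $t\mapsto u(\cdot,t)$ is absolutely continuous with values in $L^2_{loc}(\R)$.
\end{defi}

\begin{defi}\label{diss}
A weak solution is dissipative if $w$ is bounded above on each compact subset of $\R\times(0,\infty)$ and $\|w(\cdot,t)-w_0\|_{L^2(\R)}\to0$ as $t\downarrow0$.
\end{defi}

For every locally absolutely continuous $u_0$ with $w_0\in L^2(\R)$ there is exactly one dissipative solution, see \cite{ZZ,BC,Da11}. Zhang and Zheng conjectured that it is the weak solution which loses energy fastest (see the account in \cite{CJ}). Dafermos \cite{Da12} confirmed this for nondecreasing $u_0$, and Cie\'slak and Jamr\'oz \cite{CJ} settled the general case. Their analysis of nonunique characteristics was later carried over to the Camassa-Holm equation in \cite{J1,J2}. We know of no other proof of the general case.

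Our aim is a simpler proof of the main theorem of \cite{CJ}, which consists of the two items below. Formula \eqref{gap} is a by-product of the method.

\begin{theo}\label{main}
Let $u_0$ be locally absolutely continuous with $w_0\in L^2(\R)$. Let $\tilde u$ be the dissipative solution and $u$ any weak solution of \eqref{hs}, both with data $u_0$. Then
\begin{itemize}
\item $E^{\tilde u}(t)\le E^u(t)$ for all $t\ge0$,
\item if $E^u(t)=E^{\tilde u}(t)$ for all $t\ge0$, then $u=\tilde u$.
\end{itemize}
More precisely, for every $t>0$,
\begin{equation}\label{gap}
E^u(t)-E^{\tilde u}(t)=D^u(t):=\frac12\int_{\{w(\cdot,t)\ge2/t\}}w^2(x,t)\,dx .
\end{equation}
\end{theo}

\begin{cor}\label{cor}
The function $E^u-E^{\tilde u}$ is nondecreasing. If it vanishes at one time $T$, then $u=\tilde u$ on $\R\times[0,T]$. Thus, once a weak solution has departed from $\tilde u$, its energy stays strictly above that of $\tilde u$.
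\end{cor}

This contains the maximal dissipation principle of \cite[Corollary 1.2]{CJ}.

Several ingredients of the proof come from earlier work. Regularizing a transport equation and then applying the chain rule is the renormalization method of DiPerna and Lions \cite{DL}. Zhang and Zheng \cite{ZZ} used it for \eqref{hs} in their theory of dissipative solutions. Difference quotients, taken between two characteristics, are the basic tool of \cite{Da12,CJ}. The splitting of the energy by the sign of $w$, and the monotonicity of the positive part, appear in \cite{CJ}. For smooth solutions, multiplying $w^2$ by a function of a transported quantity is a known way to produce conserved densities, see \cite{Wang}. Finally, Gao and Liu \cite{GL} use the condition $u_x\ge2/t$, in their definition of partially dissipative solutions, to mark the energy which has passed through a blowup. What we add is the observation that suitable densities are conserved by \emph{every} weak solution, and that this gives \eqref{gap}.

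In Section \ref{s2} we reduce the theorem to two propositions and explain the idea. Section \ref{s3} contains the conservation laws, and Section \ref{s4} derives both propositions from them. The proof is concluded in Section \ref{s5}. Apart from the existence of $\tilde u$, which is presupposed in the statement, no result on \eqref{hs} is taken from the literature.

\section{The strategy of the proof}\label{s2}

For $t>0$ let $I_t:=\{x\in\R: w_0(x)>-2/t\}$. The route of \cite{Da12,CJ} is to show that $\frac12\int_{I_t}w_0^2$ is a lower bound for the energy of any weak solution, and to quote from \cite{Da11} that the dissipative solution attains it. For the lower bound one follows $w$ along characteristics. In \cite{CJ} this calls for extremal characteristics, an analysis of branching, a Vitali covering argument, Lebesgue-Stieltjes changes of variables and an averaging lemma. We shall instead compute the remainder in the lower bound, by proving the following two propositions.

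\begin{prop}\label{pA}
For every weak solution $u$ and every $t>0$,
\begin{equation}\label{id}
E^u(t)=\frac12\int_{I_t}w_0^2\,dx+D^u(t).
\end{equation}
\end{prop}

\begin{prop}\label{pB}
A weak solution $u$ is dissipative if and only if $D^u(t)=0$ for all $t>0$.
\end{prop}

Here is the idea. A smooth solution satisfies $\partial_\tau w+u\,\partial_xw=-\frac12w^2$, where $\tau$ denotes time. Hence $\beta(w,\tau)$ is a conserved density, with flux $u\beta(w,\tau)$, whenever $\beta=\beta(z,\tau)$ solves
\begin{equation}\label{beta}
\beta_\tau+z\beta-\tfrac12z^2\beta_z=0 .
\end{equation}
For any $F\in C^1(\R)$ the function
\begin{equation}\label{family}
\beta(z,\tau)=z^2F(\tau-2/z)
\end{equation}
solves \eqref{beta} for $z\neq0$, because $\beta_\tau=z^2F'$ and $\beta_z=2zF+2F'$. The number $\tau-2/z$ is the past or future time at which a slope equal to $z$ at time $\tau$ is infinite. If $F$ vanishes near $[0,t]$, then for $0\le\tau\le t$ the density \eqref{family} vanishes for large $|z|$. It does not see the singularities, and we shall show that it is therefore conserved by weak solutions too. Letting $F$ tend to the indicator function of $\R\setminus[0,t]$ gives \eqref{id}.

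\section{Difference quotients and conservation laws}\label{s3}

Let $u$ be a weak solution, and let $K$ be the norm of $w$ in $L^\infty([0,\infty);L^2(\R))$. For each test function $\psi$, the integral $\int w\psi\,dx=-\int u\psi'\,dx$ is continuous in time. Consequently $\|w(\cdot,\tau)\|_{L^2}\le K$ for \emph{every} $\tau\ge0$, and $\tau\mapsto w(\cdot,\tau)$ is weakly continuous in $L^2(\R)$. By the Schwarz inequality,
\begin{equation}\label{holder}
|u(x,\tau)-u(y,\tau)|\le K|x-y|^{1/2}.
\end{equation}
Moreover, \eqref{hs} says that
\begin{equation}\label{hs2}
\partial_\tau u+uw=P,\qquad P(x,\tau):=\frac12\int_{-\infty}^xw^2(y,\tau)\,dy .
\end{equation}
Since $P$ is bounded, $u$ belongs to $H^1$ of every bounded rectangle in $\R\times(0,\infty)$, and \eqref{hs2} holds a.e. For $0<h\le1$ put
\[
\omega(x,\tau):=\frac{u(x+h,\tau)-u(x,\tau)}{h}=\frac1h\int_x^{x+h}w(y,\tau)\,dy .
\]
This function, too, is continuous and belongs to $H^1$ of bounded rectangles.

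\begin{lem}\label{l1}
We have $\partial_\tau\omega+u\,\partial_x\omega=-\frac12\omega^2+r$ a.e., where for every $\tau\ge0$ the quantity
\[
e_h(\tau):=\|\omega(\cdot,\tau)-w(\cdot,\tau)\|_{L^2(\R)}+\|r(\cdot,\tau)\|_{L^1(\R)}
\]
is at most $2K+2K^2$ and tends to $0$ as $h\to0$.
\end{lem}

\begin{proof}
Subtract \eqref{hs2} at $x$ from \eqref{hs2} at $x+h$ and divide by $h$. Since
\[
\frac{(uw)(x+h,\tau)-(uw)(x,\tau)}h=u\,\partial_x\omega+\omega\,w(x+h,\tau),
\]
the equation holds with
\[
r=\frac1{2h}\int_x^{x+h}w^2(y,\tau)\,dy+\frac12\omega^2-\omega\,w(x+h,\tau).
\]
Fix $\tau$. Translations are isometric and strongly continuous in $L^1$ and $L^2$. Hence $\omega$ and $w(\cdot+h,\tau)$ have $L^2$ norm at most $K$ and tend to $w$ in $L^2$, while $\frac1h\int_x^{x+h}w^2$ has $L^1$ norm at most $K^2$ and tends to $w^2$ in $L^1$. So $\|r\|_{L^1}\le2K^2$ and $r\to\frac12w^2+\frac12w^2-w^2=0$ in $L^1$.
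\end{proof}

\begin{lem}\label{l2}
Let $0\le s<t$, and let $\beta\in C^1(\R\times[s,t])$ solve \eqref{beta}, with $0\le\beta\le z^2$. Assume that either
\begin{itemize}
\item[(a)] $\beta$ has compact support, or
\item[(b)] $\beta=z_+^2$, $u$ is dissipative and $s>0$.
\end{itemize}
Then
\begin{equation}\label{cons}
\int_\R\beta(w(x,t),t)\,dx=\int_\R\beta(w(x,s),s)\,dx .
\end{equation}
\end{lem}

\begin{proof}
Fix $\varphi\in C^1(\R\times[s,t])$ vanishing for $|x|\ge L$, and put $Q:=[-L,L]\times[s,t]$. In case (a), $\beta$ and $\beta_z$ are bounded. In case (b), there is $M$ with $w\le M$ a.e.\ on $[-L,L+1]\times[s,t]$. By continuity $\omega\le M$ everywhere on $Q$, and hence $w(\cdot,\tau)\le M$ a.e.\ on $[-L,L]$ for every $\tau\in[s,t]$. So only values $z\le M$ occur, and for these $\beta$ and $\beta_z$ are again bounded. In both cases there is $C$, independent of $h$, such that on $Q$
\begin{equation}\label{bounds}
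|\beta(\omega,\tau)|+|\beta_z(\omega,\tau)|\le C,\qquad|\beta(\omega,\tau)-\beta(w,\tau)|\le C|\omega-w| .
\end{equation}
The chain rule in $H^1$, Lemma \ref{l1} and \eqref{beta} give
\[
\partial_\tau[\beta(\omega,\tau)]+\partial_x[u\,\beta(\omega,\tau)]
=\beta_\tau+w\beta+\big(r-\tfrac12\omega^2\big)\beta_z
=(w-\omega)\beta+r\beta_z ,
\]
where $\beta$ and its derivatives are evaluated at $(\omega,\tau)$. Multiply by $\varphi$ and integrate by parts over $Q$. As $\beta(\omega,\tau)$ is continuous, its traces at $\tau=s$ and $\tau=t$ are its pointwise values there.

Now let $h\to0$. By \eqref{bounds}, the contribution of the right-hand side is bounded by a constant times $\int_s^te_h\,d\tau$. Replacing $\beta(\omega,\tau)$ by $\beta(w,\tau)$ in the other terms costs at most a constant times $e_h(s)+e_h(t)+\int_s^te_h\,d\tau$. These errors tend to $0$ by Lemma \ref{l1} and dominated convergence. Thus
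\begin{equation}\label{local}
\Big[\int_\R\beta(w,\tau)\,\varphi\,dx\Big]_{\tau=s}^{\tau=t}=\int_s^t\!\!\int_\R\beta(w,\tau)\,(\partial_\tau\varphi+u\,\partial_x\varphi)\,dx\,d\tau .
\end{equation}
Finally take $\varphi=\chi(x/R)$, where $\chi\in C_c^1(\R)$ equals $1$ near $0$. By \eqref{holder}, $u\,\partial_x\varphi=O(R^{-1/2})$ uniformly on $\R\times[s,t]$, while $\int_\R\beta(w,\tau)\,dx\le K^2$. Letting $R\to\infty$ we obtain \eqref{cons}.
\end{proof}

\section{The positive and negative parts of the energy}\label{s4}

\begin{lem}\label{l3}
For every weak solution and every $t>0$,
\begin{align}
\int_{\{w(\cdot,t)<0\}}w^2(x,t)\,dx&=\int_{\{-2/t<w_0<0\}}w_0^2\,dx,\label{neg}\\
\int_{\{0<w(\cdot,t)<2/t\}}w^2(x,t)\,dx&=\int_{\{w_0>0\}}w_0^2\,dx.\label{pos}
\end{align}
\end{lem}

\begin{proof}
Choose $F_n\in C^1(\R;[0,1])$ equal to $0$ on $[-\frac1n,t+\frac1n]$ and to $1$ outside $[-\frac2n,t+\frac2n]$. For $0\le\tau\le t$ let
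\[
\beta_n^\pm(z,\tau):=z_\pm^2\,F_n(\tau-2/z),\qquad\beta_n^\pm(0,\tau):=0 .
\]
These functions equal $z_\pm^2$ for small $|z|$, uniformly in $\tau$, and vanish for $|z|\ge2n$. So they are $C^1$, have compact support and, by \eqref{family}, solve \eqref{beta}. We apply Lemma \ref{l2}(a) with $s=0$ and let $n\to\infty$. Since $\beta_n^\pm\le z^2$ and $F_n\to\mathbf 1_{\R\setminus[0,t]}$ pointwise, dominated convergence gives
\[
\int_{\{t-2/w(\cdot,t)\,\notin\,[0,t]\}}w_\pm^2(x,t)\,dx=\int_{\{-2/w_0\,\notin\,[0,t]\}}(w_0)_\pm^2\,dx .
\]
For $z\ne0$, the condition $t-2/z\notin[0,t]$ means $z<2/t$, and the condition $-2/z\notin[0,t]$ means $z>-2/t$. This proves both formulas.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pA}]
Add \eqref{neg} and \eqref{pos}, and then add $2D^u(t)$ to both sides.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pB}]
By \eqref{pos}, every weak solution satisfies
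\begin{equation}\label{Dplus}
2D^u(t)=\int_\R w_+^2(x,t)\,dx-\int_\R(w_0)_+^2\,dx .
\end{equation}
Let $u$ be dissipative. The function $z_+^2$ solves \eqref{beta}, so by Lemma \ref{l2}(b) the integral $\int_\R w_+^2(x,t)\,dx$ does not depend on $t>0$. Since $w(\cdot,t)\to w_0$ in $L^2$ as $t\downarrow0$, its value is $\int_\R(w_0)_+^2\,dx$. Hence $D^u\equiv0$.

Conversely, let $D^u\equiv0$. Then $w(\cdot,t)<2/t$ a.e.\ for each $t>0$, which is the required upper bound. By \eqref{id} we also have $\|w(\cdot,t)\|_{L^2}\le\|w_0\|_{L^2}$. Together with the weak continuity of $w$, this gives $w(\cdot,t)\to w_0$ strongly in $L^2$ as $t\downarrow0$.
\end{proof}

\section{Maximal dissipation selects the dissipative solution}\label{s5}

\subsection{Uniqueness of dissipative solutions}

Uniqueness of $\tilde u$ is known, and a reader who accepts it can pass directly to the proof of Theorem \ref{main}. For completeness, and because Corollary \ref{cor} needs it on a finite time interval, we show how it follows from \eqref{local}. The idea of determining the characteristics explicitly is due to Dafermos \cite{Da11}.

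\begin{lem}\label{l4}
Let $u,v$ be weak solutions with the same data. If $D^u=D^v=0$ on $(0,T]$, then $u=v$ on $\R\times[0,T]$.
\end{lem}

\begin{proof}
By Peano's theorem and \eqref{holder}, every point of $\R\times[0,T]$ lies on a characteristic of $u$, that is, on a $C^1$ solution $\gamma:[0,T]\to\R$ of $\dot\gamma(\tau)=u(\gamma(\tau),\tau)$. Take any such $\gamma$ and put $\xi:=\gamma(0)$. Let $\theta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and set $\theta_\eps(x,\tau):=\theta((x-\gamma(\tau))/\eps)$. By \eqref{holder},
\[
\int_\R|\partial_\tau\theta_\eps+u\,\partial_x\theta_\eps|\,dx=\int_\R|u-\dot\gamma|\,|\partial_x\theta_\eps|\,dx\le K\sqrt\eps .
\]
Use \eqref{local} on $[0,t]$ with the bounded densities $\beta_n^\pm$ and with $\varphi=\chi(x/R)\theta_\eps$. Let $R\to\infty$, then $\eps\to0$, then $n\to\infty$. We obtain \eqref{neg} and \eqref{pos} with the left-hand integrals restricted to $x<\gamma(t)$ and the right-hand ones to $x<\xi$. Since $D^u(t)=0$, their sum reads
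\begin{equation}\label{Pgamma}
P(\gamma(t),t)=\frac12\int_{I_t\cap(-\infty,\xi)}w_0^2\,dx,\qquad0<t\le T .
\end{equation}
Next, $\rho_\eps:=-\partial_x\theta_\eps$ is a probability density in $x$, and by \eqref{hs2}
\[
\frac d{d\tau}\int_\R u\rho_\eps\,dx=\int_\R P\rho_\eps\,dx+\int_\R(\dot\gamma-u)\,w\,\rho_\eps\,dx .
\]
The last term is bounded in modulus by $C\eps^{-1}\big(\int_\gamma^{\gamma+\eps}|w|\,dx\big)^2\le C\int_\gamma^{\gamma+\eps}w^2\,dx$, so it tends to $0$ boundedly. Integrating in time and letting $\eps\to0$ we get
\[
\dot\gamma(t)=u(\gamma(t),t)=u_0(\xi)+\int_0^tP(\gamma(\tau),\tau)\,d\tau .
\]
In view of \eqref{Pgamma}, the curve $\gamma$ is determined by $\xi$ and $u_0$. The same argument applies to $v$, so a characteristic of $v$ starting at $\xi$ coincides with $\gamma$. Therefore $v=\dot\gamma=u$ along $\gamma$, and these curves cover $\R\times[0,T]$.
\end{proof}

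By Proposition \ref{pB} and Lemma \ref{l4}, two dissipative solutions with the same data coincide.

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
At $t=0$ the two energies are equal. For $t>0$ we have $D^{\tilde u}(t)=0$ by Proposition \ref{pB}. Subtracting \eqref{id} for $\tilde u$ from \eqref{id} for $u$ gives \eqref{gap}, and in particular $E^{\tilde u}(t)\le E^u(t)$. If the energies agree for all $t$, then $D^u\equiv0$. So $u$ is dissipative by Proposition \ref{pB}, and $u=\tilde u$ by uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $0\le s<t$, formula \eqref{pos} applied to the weak solution $u(\cdot,s+\cdot)$ shows that $\int_\R w_+^2(x,t)\,dx\ge\int_\R w_+^2(x,s)\,dx$. By \eqref{gap} and \eqref{Dplus}, $E^u-E^{\tilde u}$ is nondecreasing. If it vanishes at $T>0$, then $D^u=0=D^{\tilde u}$ on $(0,T]$, and Lemma \ref{l4} applies.
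\end{proof}

\end{document}
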